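\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ze}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf $\Z_2^n$-Supergeometry\\ The Batchelor--Gaw\k{e}dzki Theorem by Successive Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

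\begin{abstract}
Covolo, Grabowski and Poncin proved that every smooth $\Z_2^n$-supermanifold is noncanonically split. We give a short proof in which the isomorphism comes from one substitution, applied once for each member of a partition of unity on the base. We start from the morphism that sends all formal coordinates to zero. Then, chart after chart, we add to the image of each formal coordinate a cut-off multiple of the corresponding fiber coordinate. The linear parts of these translations sum to the identity, so the result is invertible. The argument needs no cohomology, connection, Euler vector field or previously constructed projection onto the base.
\end{abstract}

\noindent{\bf MSC 2020}: 58A50, 17A70, 13F25

\tableofcontents

\section{Introduction}

The functions on a $\Z_2^n$-supermanifold are locally power series, with smooth coefficients, in formal coordinates of nonzero degree in $\Z_2^n$. For $n=1$ these coordinates are the usual odd ones. For $n\ge2$ some of them may fail to be nilpotent, and the series are then infinite. The theory and its motivations are developed in \cite{CGP1}. Its basic structure theorem, proved in \cite{CGP2}, says that each smooth $\Z_2^n$-supermanifold $\cM=(M,\cA)$ is isomorphic to the superization $\Pi E$ of a graded vector bundle $E\to M$. The purpose of this note is to simplify the proof.\medskip

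Section 2 fixes notation and checks the few elementary facts that we need. Section 3 describes the split models. The theorem is stated and proved in Section 4. The only non-formal input is the existence of smooth partitions of unity on the ordinary manifold $M$.\medskip

For $n=1$ the theorem is due to Gaw\k{e}dzki \cite{Gaw} and Batchelor \cite{Bat}; its holomorphic analogue is false \cite{Gre}. The proof in \cite{CGP2} follows the scheme of Manin \cite[Chapter 4]{Man}. It builds a projection $\cM\to M$ order by order, removing a \v{C}ech cocycle at each order, and then lifts the linear functions. The same scheme is used for $\Ci$-superschemes in \cite{ORT}. See also \cite{Gua} for another treatment of $n=1$ and \cite{KS} for $\Z$-graded manifolds.

A second approach goes back to Koszul \cite{Kos}, who obtained splittings from connections and from derivations of Euler type; see also \cite{Bet,ORT}. Gluing local Euler vector fields and passing to eigenspaces is the shortest earlier argument that we know, and we compare it with ours in Remark \ref{Comparison}. More recently, Campos, Sharapov and Vishnyakova \cite{CSV} obtained splittings from formal exponential maps.\medskip

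Our proof works with globally defined algebra morphisms $\cA\to\cA(\Pi E)$ that need not be invertible. We ask only that their linear part be multiplication by a smooth function, which we call the \emph{slope}. There are three steps.

\begin{enumerate}
\item Setting the formal coordinates to zero is a morphism of slope $0$.
\item If $\rho$ is supported in a chart, a translation of the formal coordinates of that chart turns a morphism of slope $c$ into one of slope $c+\rho$.
\item Running through a partition of unity gives a morphism of slope $1$, and such a morphism is invertible.
\end{enumerate}

The invertibility in Step 3 is standard. The idea of composing local displacements, in place of averaging local solutions, also has precedents. Connelly \cite{Con} builds a collar by pushing along local collars one at a time, and Gromov \cite{Gro} composes sprays so that their derivatives add. Step 2 is a formal counterpart of these constructions. To our knowledge it has not been used to prove the splitting theorem, even for $n=1$.

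\section{Preliminaries}

All algebras are associative unital $\R$-algebras, graded by $\Z_2^n$, $n\ge1$. They are \emph{$\Z_2^n$-commutative}: homogeneous elements $s,t$ of degrees $\tilde s,\tilde t$ satisfy
\begin{equation}\label{Sign}
st=(-1)^{\langle\tilde s,\tilde t\rangle}\,ts\;,\qquad \langle\tilde s,\tilde t\rangle=\textstyle\sum_i\tilde s_i\tilde t_i\;.
\end{equation}
Thus elements of degree $0$ are central, and $s^2=0$ if $\langle\tilde s,\tilde s\rangle=1$. \emph{Morphisms} of algebras, or of sheaves of algebras, preserve units and degrees.

Let $\xi^1,\ldots,\xi^q$ be variables of nonzero degrees subject to (\ref{Sign}). For $U\subset\R^p$ open, $\Ci_U[[\xi]]$ is the sheaf of series
\begin{equation}\label{Series}
f=\sum_\mu f_\mu(x)\,\xi^\mu\;,\qquad \xi^\mu=(\xi^1)^{\mu_1}\cdots(\xi^q)^{\mu_q}\;,
\end{equation}
with smooth coefficients of degree $0$. Here $\mu\in\N^q$, and $\mu_a\le1$ whenever (\ref{Sign}) forces $(\xi^a)^2=0$. We call $|\mu|=\sum_a\mu_a$ the \emph{order} of a term, and we write $f_a$ for the coefficient of $\xi^a$.

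\begin{definition}[\cite{CGP1,CGP2}]
A smooth \emph{$\Z_2^n$-supermanifold} $\cM=(M,\cA)$ is a second-countable Hausdorff space with a sheaf of algebras, locally isomorphic to $(U,\Ci_U[[\xi]])$, where $p$, $q$ and the degrees of the $\xi^a$ are fixed. Such a local isomorphism is a \emph{chart}.
\end{definition}

The following facts are well known \cite{CGP1}. We include their proof for completeness.

\begin{prop}\label{Basic}
The charts make $M$ a smooth manifold, and $f\mapsto f_0$ defines a morphism $\ze:\cA\to\Ci=\Ci_M$ independent of the chart. If $\cJ=\ker\ze$, then in any chart $\cJ^k$ consists of the series with no term of order less than $k$.
\end{prop}

\begin{proof}
The germ of $f$ at $m$ is invertible if and only if $f_0(m)\ne0$. Necessity holds because $f\mapsto f_0$ is multiplicative, and sufficiency follows from the geometric series. So $f_0(m)$ is the only real number $\lambda$ for which $f-\lambda$ is not invertible at $m$, and it does not depend on the chart. In each chart the functions $f_0$ are exactly the smooth ones, so the charts are smoothly compatible. Finally, a product of $k$ sections of $\cJ$ has no term of order less than $k$. Conversely, a series with no such term is a finite sum $\sum_{|\mu|=k}g_\mu\xi^\mu$ with $g_\mu\in\cA$.
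\end{proof}

In a chart, $f_\mu$ will denote a smooth function on an open subset of $M$, and $f_\mu(x)$ the section of $\cA$ that the chart associates with it. Thus $\ze(f_\mu(x))=f_\mu$.

\section{Split $\Z_2^n$-supermanifolds}

Let $E=\bigoplus_{\sigma\in\Z_2^n\setminus\{0\}}E_\sigma$ be a graded vector bundle over a manifold $M$. Let $\cS=\Gamma((\Pi E)^*)$ be the sheaf of sections of its dual, the sections of $E_\sigma^*$ having degree $\sigma$. Every graded locally free $\Ci$-module of finite rank with no component of degree $0$ arises in this way. Put
$$\cB=\cA(\Pi E):=\prod_{k\ge0}\odot^k\cS\;,$$
where $\odot$ is the symmetric product over $\Ci$ for the sign rule (\ref{Sign}). A local homogeneous basis $\theta^1,\ldots,\theta^q$ of $\cS$ identifies $\cB$ locally with $\Ci[[\theta]]$. Hence $\Pi E=(M,\cB)$ is a $\Z_2^n$-supermanifold.

\begin{definition}[\cite{CGP2}]
The $\Z_2^n$-supermanifolds $\Pi E$ are called \emph{split}.
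\end{definition}

We write $F_{(k)}$ for the component in $\odot^k\cS$ of a section $F$ of $\cB$, and $\cI$ for the ideal defined by $F_{(0)}=0$. Then $\cI^k=\prod_{j\ge k}\odot^j\cS$. In particular $\bigcap_k\cI^k=0$, and a series whose $k$-th term lies in $\cI^k$ has a sum, each component of which is a finite sum.

\section{Batchelor--Gaw\k{e}dzki theorem}

\subsection{Morphisms to the split model}

Let $\cM=(M,\cA)$ be a $\Z_2^n$-supermanifold. Set $\cS=\cJ/\cJ^2$, a module over $\cA/\cJ=\Ci$, and denote the class of $f\in\cJ$ by $[f]$. By Proposition \ref{Basic}, each chart provides a homogeneous basis $\theta^a=[\xi^a]$ of $\cS$, and
$$[f]=\sum_af_a\,\theta^a\qquad(f\in\cJ)\;.$$
So $\cS=\Gamma((\Pi E)^*)$ for a graded vector bundle $E$. We use $\cB$ and $\cI$ as in Section 3.

\begin{thm}[\cite{CGP2}]\label{Main}
Every smooth $\Z_2^n$-supermanifold $\cM$ is isomorphic to a split one. More precisely, there is an isomorphism $\cA\to\cA(\Pi E)$ of sheaves of algebras on $M$ that induces the identity on $\Ci$ and on $\cS$.
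\end{thm}

\begin{definition}
Let $c\in\Ci(M)$. A morphism $\psi:\cA\to\cB$ of sheaves of algebras on $M$ has \emph{slope} $c$ if
$$(\psi f)_{(0)}=\ze f\quad\text{for } f\in\cA\;,\qquad (\psi f)_{(1)}=c\,[f]\quad\text{for } f\in\cJ\;.$$
\end{definition}

For example, $\ze:\cA\to\Ci\subset\cB$ has slope $0$.

A morphism $\psi$ with a slope maps $\cJ$ into $\cI$, hence $\cJ^k$ into $\cI^k$. It follows that, in any chart,
\begin{equation}\label{Expansion}
\psi f=\sum_\mu\psi\big(f_\mu(x)\big)\,\psi(\xi)^\mu\;.
\end{equation}
Indeed, for every $k$, both sides agree modulo $\cI^k$ with the image of the finite sum $\sum_{|\mu|<k}f_\mu(x)\xi^\mu$.

\subsection{Translation in a chart}

\begin{lem}\label{Translation}
Let $\psi$ have slope $c$, and let $\rho\in\Ci(M)$ have support in a chart domain $U$. Then there is a morphism $\psi'$ of slope $c+\rho$ that coincides with $\psi$ on $M\setminus\supp\rho$.
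\end{lem}

\begin{proof}
Over the open subsets of $U$, define
\begin{equation}\label{Formula}
\psi'f=\sum_\mu\psi\big(f_\mu(x)\big)\,\zeta^\mu\;,\qquad\text{where}\quad\zeta^a=\psi(\xi^a)+\rho\,\theta^a\;.
\end{equation}
The sum exists because $\zeta^a\in\cI$. The map $g\mapsto\psi(g(x))$ is an algebra morphism whose values have degree $0$ and are therefore central. Each $\zeta^a$ has the degree of $\xi^a$, so the $\zeta^a$ satisfy the same relations (\ref{Sign}) as the $\xi^a$. Hence $\psi'$ is multiplicative on finite sums (\ref{Series}). It is then multiplicative on all series, since only the terms of order less than $k$ matter modulo $\cI^k$. It is also linear, preserves units and degrees, and commutes with restrictions.

On $U\setminus\supp\rho$ we have $\psi'=\psi$, by (\ref{Expansion}). Thus $\psi'$ on $U$ and $\psi$ on $M\setminus\supp\rho$ define together a morphism $\psi':\cA\to\cB$.

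It remains to check the slope on $U$. Formula (\ref{Formula}) gives $(\psi'f)_{(0)}=f_0=\ze f$. If $f\in\cJ$, the term $\mu=0$ vanishes and the terms with $|\mu|\ge2$ lie in $\cI^2$, so
$$(\psi'f)_{(1)}=\sum_af_a\,(\zeta^a)_{(1)}=\sum_af_a\,(c+\rho)\,\theta^a=(c+\rho)\,[f]\;.\qedhere$$
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose a countable smooth partition of unity $(\rho_i)_{i\ge1}$ on $M$ whose supports form a locally finite family, each support lying in a chart domain \cite[Theorem 1.11]{War}. Put $\psi_0=\ze$, and obtain $\psi_i$ from $\psi_{i-1}$ by applying Lemma \ref{Translation} with $\rho_i$. Then $\psi_i$ has slope $\rho_1+\dots+\rho_i$. Every point has a neighborhood that meets only finitely many supports, and over this neighborhood the sequence $(\psi_i)$ is eventually constant. Its eventual values define a morphism $\psi:\cA\to\cB$ of slope $\sum_i\rho_i=1$.

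Bijectivity of $\psi$ can be checked in a chart. There we identify $\cA$ with $\cB$ by $\sum f_\mu(x)\xi^\mu\leftrightarrow\sum f_\mu\theta^\mu$. Since the slope is $1$,
$$\psi\big(f_\mu(x)\big)\in f_\mu+\cI\qquad\text{and}\qquad\psi(\xi^a)\in\theta^a+\cI^2\;.$$
By (\ref{Expansion}), the linear map $N=\id-\psi$ therefore sends $\cI^k$ into $\cI^{k+1}$ for every $k\ge0$. So $\sum_{j\ge0}N^j$ is well defined and is inverse to $\psi$.
\end{proof}

The projection $\cM\to M$, whose construction is the main step of \cite{CGP2}, is now a consequence.

\begin{cor}
There is a morphism $\varphi:\Ci\to\cA$ of sheaves of algebras with $\ze\circ\varphi=\id$.
\end{cor}

\begin{proof}
Restrict $\psi^{-1}$ to $\Ci\subset\cB$.
\end{proof}

\begin{remark}
Here is the construction in a small case. Let $n=2$, and let $\cM$ be covered by two charts $(x,\eta)$ and $(x',\eta')$, each with one formal coordinate, of degree $(1,1)$. Suppose that $x'=x+\eta^2$ and $\eta'=\eta$ on the overlap. Write $t=\ze x$ and $\theta=[\eta]$, and let $\rho_1+\rho_2=1$ be subordinate to the two charts. On the overlap, the first translation gives
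$$\psi_1(x)=t\;,\qquad\psi_1(\eta)=\rho_1\theta\;,\qquad\text{hence}\quad\psi_1(x')=t+\rho_1^2\theta^2\;.$$
The second keeps the image of $x'$ and adds $\rho_2\theta$ to that of $\eta'$:
$$\psi_2(x')=t+\rho_1^2\theta^2\;,\qquad\psi_2(\eta)=\theta\;,\qquad\text{hence}\quad\psi_2(x)=t+(\rho_1^2-1)\,\theta^2\;.$$
So $\psi_2$ passes from the splitting given by the first chart, where $\rho_1=1$, to that given by the second, where $\rho_1=0$. The nonlinear correction appears by itself when we change charts.
\end{remark}

\begin{remark}\label{Comparison}
The Euler vector field argument first constructs a partition of unity in $\cA$. It uses this to glue the local fields $\sum_a\xi^a\partial_{\xi^a}$ into a derivation $D$ acting as $k$ on $\cJ^k/\cJ^{k+1}$. For each $k$ it then proves that $Df=kf$ has a unique solution with a prescribed leading term, by inverting $D-k$ on $\cJ^{k+1}$ order by order. Finally it assembles the eigenspaces into an algebra isomorphism. The cohomological proof likewise solves an equation at every order, as does the construction of an exponential map from a connection.

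In the proof above, the morphism is written down without solving any equation. Near each point it results from finitely many applications of (\ref{Formula}), each of which treats all orders at once, and the cut-off functions are ordinary functions on $M$. The coefficients $f_\mu$ are never differentiated, so we need neither Taylor expansions in $x$ nor the theorem that morphisms are determined by the images of coordinates.
\end{remark}

\end{document}
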